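\documentclass[10pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\p}{Painlev\'e}

\begin{document}

\title[Rational solutions of Noumi--Yamada systems]{Pairs of Maya diagrams and the rational solutions of all Noumi--Yamada systems of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

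\begin{abstract}
We classify the rational solutions of the $A_{p-1}$-\p\ system, or equivalently of the $p$-cyclic dressing chain with non-zero shift, for every $p\geq3$. The answer was known for odd $p$ and for $p=4,6$. Every rational solution comes from a cycle of pairs of Maya diagrams and is given by Wronskians of Laguerre polynomials. We find the parameters for which rational solutions exist, the exact number of solutions for each of them, and the orbits of the B\"acklund group. The classification needs much less than rationality. A solution that is holomorphic near infinity in a sector of opening greater than $3\pi/2$ is already rational, and the angle is sharp. In particular, all algebraic solutions are rational.
\end{abstract}

\maketitle

\section{Introduction}

Although the general solution of a \p\ equation is a new transcendental function, some solutions are rational when the parameters take special values. These values were found by Murata \cite{Murata} for the fourth equation $\mathrm{P_{IV}}$, and by Kitaev, Law and McLeod \cite{KLM} for the fifth equation $\mathrm{P_V}$. The solutions can be written as determinants of Hermite polynomials in the first case \cite{NY99} and of Laguerre polynomials in the second \cite{MOK,CD}.

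The two equations are the cases $p=3$ and $p=4$ of the $A_{p-1}$-\p\ system of Noumi and Yamada \cite{NY98}. Its unknowns $f_i(z)$ and its parameters $\alpha_i\in\C$ are indexed by $i\in\Z$, are periodic in $i$ with period $p\geq 3$, and
\[
\alpha_0+\dots+\alpha_{p-1}=1.
\]
For $p=2n+1$ the system is
\begin{equation}\label{eq:odd}
f_i'+f_i\sum_{r=1}^n\left(f_{i+2r-1}-f_{i+2r}\right)=\alpha_i,\qquad f_0+\dots+f_{2n}=z.
\end{equation}
For $p=2n+2$ it is
\begin{equation}\label{eq:even}
\frac z2f_i'+f_i\Phi_i=\Big(\frac12-\sum_{r=1}^n\alpha_{i+2r}\Big)f_i+\alpha_i\sum_{r=1}^nf_{i+2r},\qquad
\sum_{r=0}^nf_{2r}=\sum_{r=0}^nf_{2r+1}=\frac z2,
\end{equation}
where
\[
\Phi_i=\sum_{1\leq r\leq s\leq n}\left(f_{i+2r-1}f_{i+2s}-f_{i+2r}f_{i+2s+1}\right).
\]
Other conventions in the literature differ from these by a rescaling of $z$ and $f_i$.

For odd $p$, Clarkson, G\'omez-Ullate, Grandati and Milson \cite{CGGM} constructed rational solutions from cyclic Maya diagrams and Hermite Wronskians, and conjectured that there are no others. The last three authors proved this in \cite{GGM21}. Following Veselov \cite{Veselov}, they showed that the associated Schr\"odinger operators have trivial monodromy, and then applied Oblomkov's description of such operators \cite{Oblomkov}.

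The even case is left open in \cite{CGGM}, and an analogous result for it is conjectured in \cite{GGM21}. The potentials now have a singular point at the origin whose monodromy need not be trivial, so Oblomkov's theorem does not apply. Many solutions are known. Tsuda \cite{Tsuda} obtained a family from universal characters, and G\'omez-Ullate, Grandati, Lombardo and Milson \cite{GGLM} built solutions from rational extensions of the isotonic oscillator. Aratyn, Gomes, Lobo and Zimerman generated solutions from linear seeds \cite{AGLZ1}. They also studied distinct solutions that share their parameters \cite{AGLZ2,AGLZ3}, and asked in \cite{AGLZ2} how many there can be when $p>4$. To our knowledge, proofs of completeness exist only for $p=4$ \cite{KLM} and for $p=6$, where Matsuda \cite{Matsuda} carried out a case-by-case study of Laurent expansions and residues.

In this paper we settle the problem for every $p$. Define numbers $x_i$ and $\zeta_i$ by
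\begin{equation}\label{eq:x}
x_0=0,\qquad x_{i+1}=x_i+\alpha_i,\qquad \zeta_i=\exp(2\pi\ii x_i),\qquad i\in\Z,
\end{equation}
so that $x_{i+p}=x_i+1$. By a \emph{regular $\kappa$-gon} we mean the set of roots of an equation $y^\kappa=A$, with $\kappa\geq1$ and $A\in\C\setminus\{0\}$. We prove the following.
\begin{enumerate}[(i)]
\item Every rational solution is given by an explicit formula in terms of Laguerre Wronskians (Theorem~\ref{thm:main}).
\item For even $p$, rational solutions exist in exactly two situations (Theorem~\ref{thm:count}). In the first, the points $\zeta_0,\dots,\zeta_{p-1}$ form two disjoint regular $\kappa$-gons, every vertex having odd multiplicity, and the solution is unique. In the second, they form one regular $\kappa$-gon, every vertex having even multiplicity, and there are exactly $2^{p/2-\kappa}$ solutions.
\item Every rational solution is a B\"acklund transform of a linear one, and the orbits have a simple complete invariant (Theorem~\ref{thm:orbits}).
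\item For every $p$, a solution that is holomorphic near infinity in a sector of opening greater than $3\pi/2$ is rational, and opening $3\pi/2$ is not enough (Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}). Hence algebraic solutions, and meromorphic solutions with finitely many poles, are rational.
\end{enumerate}
Statement (iv) also strengthens the known classification for odd $p$.

Our approach never examines the finite poles of a solution, and uses neither the \p\ property nor the results of \cite{Oblomkov,GGM21}. We work at infinity and read the Maya diagrams off the zeros of a Stokes multiplier, regarded as an entire function of the spectral parameter. The study of Stokes multipliers through functional relations goes back to Sibuya \cite{Sibuya} and underlies the ODE/IM correspondence \cite{DT}. The closest work in that direction is by Masoero and Ruzza \cite{MR}, who relate Laguerre Wronskians to the Bethe equations at the free-fermion point.

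The paper is organized as follows. Section~\ref{sec:chains} recalls the equivalence with dressing chains. In Section~\ref{sec:infinity} we show that a solution without poles in a wide sector is determined by a sequence of signs. Section~\ref{sec:Maya} constructs a rational solution for each sequence that satisfies a combinatorial condition, and Section~\ref{sec:Stokes} proves that the condition is necessary. The classification is obtained in Section~\ref{sec:class} and illustrated for $p=6$ in Section~\ref{sec:A5}.

\section{Darboux dressing chains}\label{sec:chains}

The material in this section is known \cite{VS,Adler,Takasaki}. We include it to fix our conventions.

\begin{definition}
A \emph{$p$-cyclic dressing chain} with shift $\Delta\neq0$ consists of $p$-periodic sequences of functions $w_i(z)$ and numbers $a_i$ such that
\begin{equation}\label{eq:chain}
(w_i+w_{i+1})'+w_{i+1}^2-w_i^2=a_i,\qquad \sum_{i=0}^{p-1}a_i=-\Delta,\qquad \sum_{i=0}^{p-1}w_i=-\tfrac12\Delta z.
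\end{equation}
The chain is \emph{normalized} if $\Delta=-1$. In that case we write $\alpha_i$ for $a_i$.
\end{definition}

The last condition in \eqref{eq:chain} follows from the others after a translation of $z$. The scaling
\begin{equation}\label{eq:scale}
w_i(z)\mapsto b\,w_i(bz),\qquad a_i\mapsto b^2a_i,\qquad \Delta\mapsto b^2\Delta
\end{equation}
takes chains to chains, so every chain can be normalized.

Choose $\lambda_i$ with $a_i=\lambda_i-\lambda_{i+1}$. The differential equations in \eqref{eq:chain} say precisely that there are potentials $U_i$ with
\begin{equation}\label{eq:Riccati}
w_i'+w_i^2=U_i-\lambda_i,\qquad -w_i'+w_i^2=U_{i+1}-\lambda_i.
\end{equation}
Thus $U_{i+1}=U_i-2w_i'$ and $U_{i+p}=U_i+\Delta$. Put $\cL_i=-D_z^2+U_i$. The Darboux transformation $D_z-w_i$ maps solutions of $\cL_i\psi=\lambda\psi$ to solutions of $\cL_{i+1}\psi=\lambda\psi$, and does so bijectively if $\lambda\neq\lambda_i$.

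\begin{prop}\label{prop:equiv}
The formula $f_i=w_i+w_{i+1}$ defines a bijection from normalized $p$-cyclic chains to solutions of the $A_{p-1}$-\p\ system with the same parameters. The $w_i$ are polynomials in $f_0,\dots,f_{p-1}$ and $1/z$.
\end{prop}

\begin{proof}
With $g_i=w_{i+1}-w_i$, the chain equations read $f_i'+f_ig_i=\alpha_i$. If $p$ is odd, then $w_i=\frac12\sum_{j=0}^{p-1}(-1)^jf_{i+j}$, and we obtain \eqref{eq:odd}.

Let $p=2n+2$, and let $(w_i)$ be any periodic sequence with sum $z/2$ over a period. From $g_i+g_{i+1}=f_{i+1}-f_i$ we get
\[
g_{i+2s}-g_i=f_i+f_{i+2s}+2\sum_{r=1}^{s-1}f_{i+2r}-2\sum_{r=1}^sf_{i+2r-1},\qquad 1\leq s\leq n.
\]
Multiply by $f_{i+2s}$ and sum over $s$. Since the even and the odd $f_j$ each add up to $z/2$, the result is
\[
\sum_{s=0}^nf_{i+2s}\,g_{i+2s}=\frac z2g_i-\Phi_i.
\]
Consider the condition
\begin{equation}\label{eq:constraint}
\sum_{s=0}^nf_{i+2s}\,g_{i+2s}=\sum_{s=0}^n\alpha_{i+2s}-\frac12.
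\end{equation}
It holds for a normalized chain, as we see by adding alternate equations. When it holds, it gives $\frac z2g_i=\Phi_i+\sum_{s=0}^n\alpha_{i+2s}-\frac12$, and then $f_i'+f_ig_i=\alpha_i$ is equivalent to \eqref{eq:even}.

Conversely, given a solution of \eqref{eq:even}, the equations $w_i+w_{i+1}=f_i$ determine $w_i$ up to the addition of $(-1)^ih(z)$. This addition changes the left side of \eqref{eq:constraint} for $i=0$ by $-zh$, so exactly one choice satisfies that condition. The condition for odd $i$ follows, because $\sum f_ig_i=0$ and $\sum\alpha_i=1$.
\end{proof}

\section{Dressing chains without poles in a sector}\label{sec:infinity}

A \emph{sector} of opening $\theta\in(0,2\pi)$ is a set of the form
\[
S=\{z:\ |z|>R,\ \theta_0<\arg z<\theta_0+\theta\}.
\]
A \emph{proper subsector} is obtained by shrinking the angular interval at both ends and taking $R$ sufficiently large. We write $\|w\|=\max_i|w_i|$.

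We begin with an a priori bound. The choice of the point $z_1$ below is the usual device in rescaling arguments, as in \cite{Zalcman}.

\begin{lem}\label{lem:bound}
Given the parameters $\alpha_i$, there is a number $R_0$ with the following property. If a normalized chain is holomorphic on the disc $|z-z_0|\leq1$ and $|z_0|\geq R_0$, then $\|w(z_0)\|\leq|z_0|+1$.
\end{lem}

\begin{proof}
All implied constants depend only on $p$ and $\max|\alpha_i|$. Let $z_1$ maximize $(1-|z-z_0|)^2\|w(z)\|$ on the disc, and put
\[
K=\|w(z_1)\|,\qquad \rho=\tfrac12(1-|z_1-z_0|)\leq\tfrac12.
\]
Since $\sum w_i=z/2$, we have
\begin{equation}\label{eq:Krho}
K\geq4K\rho^2\geq\|w(z_0)\|\geq|z_0|/(2p).
\end{equation}
Moreover $\|w\|\leq4K$ for $|z-z_1|\leq\rho$, so $\|w'\|\leq8K/\rho$ for $|z-z_1|\leq\rho/2$. Relabel cyclically so that $|w_0(z_1)|=K$. On the disc $B=\{|z-z_1|\leq\rho/16\}$ we then have $|w_0|\geq K/2$, and \eqref{eq:chain} gives
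\[
w_i^2/w_0^2=1+O\big(1/(K\rho)\big).
\]
The error is small by \eqref{eq:Krho}. Hence there are constant signs $\ep_i$, with $\ep_0=1$, such that $y_i=\ep_iw_i$ satisfies $y_i=w_0+O(1/\rho)$ on $B$. By Cauchy's estimate, $y_i'(z_1)=w_0'(z_1)+O(\rho^{-2})$.

From now on all functions are evaluated at $z_1$. The chain equations become
\[
(y_{i+1}-y_i)\big(2w_0+O(1/\rho)\big)=-(\ep_i+\ep_{i+1})w_0'+O(\rho^{-2}).
\]
Put $h=w_0'/w_0=O(1/\rho)$. As $y_{i+1}-y_i=O(1/\rho)$ and $1/(K\rho^2)=O(1/|z_0|)$, we obtain
\[
y_{i+1}-y_i=-\tfrac12(\ep_i+\ep_{i+1})h+O(1/|z_0|).
\]
With $k_i=\ep_0+\dots+\ep_{i-1}$, it follows that $y_i=w_0-\frac12(k_i+k_{i+1}-1)h+O(1/|z_0|)$. Multiply by $\ep_i=k_{i+1}-k_i$ and sum over $0\leq i<p$. The sum telescopes, and with $k=k_p$ we find
\[
\frac{z_1}2=k\Big(w_0-\frac{k-1}2\,h\Big)+O(1/|z_0|).
\]
For large $|z_0|$ this forces $k\neq0$. By \eqref{eq:Krho} we have $h=O(K/|z_0|)$, so it also gives $K\leq|z_1|$. Therefore $\|w(z_0)\|\leq K\leq|z_0|+1$.
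\end{proof}

\begin{definition}
A \emph{sign sequence} is a $p$-periodic sequence $\ep_i\in\{1,-1\}$ such that $k=\ep_0+\dots+\ep_{p-1}$ is positive.
\end{definition}

\begin{prop}\label{prop:signs}
If a normalized chain is holomorphic in a sector, there is a unique sign sequence such that
\begin{equation}\label{eq:signs}
w_i=\frac{\ep_iz}{2k}+O(1/z)
\end{equation}
in every proper subsector.
\end{prop}

\begin{proof}
In proper subsectors we have $w_i=O(z)$ by Lemma~\ref{lem:bound}, and hence $w_i'=O(1)$ by Cauchy's estimate. So $w_i^2-w_0^2=O(1)$, while $\|w\|\geq|z|/(2p)$. It follows that $w_i=\pm w_0+O(1/z)$, with signs that are constant by connectedness. These signs do not add up to zero, because $\sum w_i=z/2$. Reversing all of them if necessary, we obtain \eqref{eq:signs}. The ratios $\ep_i/k$ determine the sequence, since $k>0$.
\end{proof}

\begin{prop}\label{prop:unique}
Let two normalized chains have the same parameters and be holomorphic in a sector of opening greater than $\pi/2$. If they have the same sign sequence, they coincide.
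\end{prop}

\begin{proof}
Let $\delta_i$ be the difference of the two chains. Subtracting their equations and using \eqref{eq:signs}, we find in any proper subsector that
\[
\ep_{i+1}\delta_{i+1}-\ep_i\delta_i=O\big(|z|^{-1}\|\delta'\|+|z|^{-2}\|\delta\|\big).
\]
Since $\sum\delta_i=0$ and $k\neq0$, every $\delta_i$ obeys the same bound. Hence, for large $|z|$,
\begin{equation}\label{eq:delta}
\|\delta\|\leq C\|\delta'\|/|z|.
\end{equation}

Fix a proper subsector $S'$ of opening greater than $\pi/2$. Choose $0<\eta\leq\frac12$ so that the discs $|z-z_0|\leq\eta|z_0|$, $z_0\in S'$, lie in a proper subsector where \eqref{eq:delta} holds. Let $N(\rho)$ be the maximum of $\|\delta\|$ on $|z-z_0|\leq\rho$, and let $h=4C/|z_0|$. By \eqref{eq:delta} and Cauchy's estimate,
\[
N(\rho)\leq\tfrac12N(\rho+h)\qquad\text{whenever }\rho+h\leq\eta|z_0|.
\]
We can iterate this $\lfloor\eta|z_0|^2/(4C)\rfloor$ times, and $\delta$ is bounded. So $\delta=O(\exp(-c|z|^2))$ in $S'$ for some $c>0$. In the variable $t=z^2$, each $\delta_i$ is then holomorphic and $O(e^{-c|t|})$ on a closed half-plane. Such a function vanishes identically \cite[\S5.8]{Titchmarsh}.
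\end{proof}

\begin{prop}\label{prop:extend}
If a normalized chain is holomorphic in a sector $S$ of opening greater than $3\pi/2$, then the $w_i$ extend to odd functions that are meromorphic at infinity.
\end{prop}

\begin{proof}
The functions $-w_i(-z)$ form a normalized chain in $-S$, with the same parameters and the same signs. Both components of $S\cap(-S)$ are sectors of opening greater than $\pi/2$, so the two chains agree there by Proposition~\ref{prop:unique}. Together they define odd holomorphic functions on $|z|>R$, and these are $O(z)$ by \eqref{eq:signs}.
\end{proof}

Once the sign sequence is known, it is convenient to apply \eqref{eq:scale} with $b^2=-2k$. We denote the rescaled chain by $\hw_i$. It satisfies
\begin{equation}\label{eq:hat}
\hw_i=-\ep_iz+O(1/z),\qquad \Delta=2k,\qquad \lambda_i=4\mu_i,\qquad\text{where }\ \mu_i=\tfrac12kx_i
\end{equation}
and $x_i$ is defined in \eqref{eq:x}. Note that $\mu_{i+p}=\mu_i+k/2$.

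\section{Maya pairs and rational extensions of the isotonic oscillator}\label{sec:Maya}

In this section we construct rational solutions. The idea of using pairs of Maya diagrams is due to \cite{Tsuda,GGLM}, and the shift equivalence of Laguerre Wronskians was studied in \cite{GGM18}. We need a version that is valid for every value of the Laguerre parameter, including the integers, so we give the proofs.

\begin{definition}
A \emph{progression} is a coset of $\Z$ in $\C$. A \emph{Maya diagram} in a progression $\Lambda$ is a subset that contains all elements of $\Lambda$ with sufficiently negative real part, and none with sufficiently large real part. A \emph{Maya pair} $\bM=(M^+,M^-)$ consists of Maya diagrams in two progressions $\Lambda^+$ and $\Lambda^-$, which may coincide. A \emph{base} of $\bM$ is a pair $(u,v)\in\Lambda^+\times\Lambda^-$ such that
\[
M^+\supset\{u-1,u-2,\dots\},\qquad M^-\subset\{v,v-1,\dots\}.
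\]
\end{definition}

Given a base, put $\beta=u-v-1$ and define finite sets of integers
\[
I=\{l\geq0:\ u+l\in M^+\},\qquad J=\{l\geq0:\ v-l\notin M^-\},\qquad r=|I|+|J|.
\]
With $L_l^{(\beta)}$ the Laguerre polynomial, let
\begin{equation}\label{eq:tau}
\tau_{\bM}(t)=t^{r(2\beta+r)/4}\,e^{-rt/2}\,\Wr_t\Big[\big(L_l^{(\beta)}(t)\big)_{l\in I},\ \big(e^tL_l^{(\beta)}(-t)\big)_{l\in J}\Big].
\end{equation}
For every $\beta$ the polynomial $L_l^{(\beta)}$ has degree exactly $l$, so the entries of the Wronskian are linearly independent. Hence
\begin{equation}\label{eq:Omega}
\tau_{\bM}(t)=t^{r(2\beta+r)/4}\,e^{(|J|-|I|)t/2}\,\Omega_{\bM}(t)
\end{equation}
with a non-zero polynomial $\Omega_{\bM}$. We define the even rational potential
\[
U_{\bM}=V_{u,v}-2D_z^2\log\tau_{\bM}(z^2),\qquad V_{u,v}=z^2+\frac{\beta^2-\frac14}{z^2}+2(u+v).
\]

The isotonic oscillator $-D_z^2+V_{u,v}$ has the formal eigenfunctions
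\[
\phi_{l,\beta}^{\pm}=z^{\beta+1/2}e^{\mp z^2/2}L_l^{(\beta)}(\pm z^2),
\]
with eigenvalue $4(u+l)$ for the upper sign and $4(v-l)$ for the lower sign. The rules for a common factor and a change of variable in a Wronskian show that, up to a constant factor,
\begin{equation}\label{eq:tauW}
\tau_{\bM}(z^2)=\Wr_z\big[(\phi^+_{l,\beta})_{l\in I},\ (\phi^-_{l,\beta})_{l\in J}\big].
\end{equation}

\begin{prop}\label{prop:base}
The potential $U_{\bM}$ does not depend on the base, and $U_{\bM+j}=U_{\bM}+4j$ for $j\in\Z$, where both diagrams are translated by $j$. Up to a constant factor, a ratio $\tau_{\bM'}/\tau_{\bM}$ computed in a common base does not depend on that base.
\end{prop}

\begin{proof}
Replacing $u$ by $u-1$ changes $(\beta,I,J)$ to $(\beta-1,\{0\}\cup(I+1),J)$. Let $\phi=\phi^+_{0,\beta-1}$ and $A=D_z-\phi'/\phi$. The identities
\[
\frac{d}{dt}L_{l+1}^{(\beta-1)}(t)=-L_l^{(\beta)}(t),\qquad \frac{d}{dt}\Big(e^tL_l^{(\beta-1)}(-t)\Big)=e^tL_l^{(\beta)}(-t)
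\]
give $A\phi^+_{l+1,\beta-1}=-2\phi^+_{l,\beta}$ and $A\phi^-_{l,\beta-1}=2\phi^-_{l,\beta}$. Since $\Wr[\phi,h_1,\dots,h_r]=\phi\Wr[Ah_1,\dots,Ah_r]$, the function \eqref{eq:tauW} is multiplied by a constant multiple of $\phi$. On the other hand $V_{u-1,v}-2(\log\phi)''=V_{u,v}$. So $U_{\bM}$ and the ratios are unchanged.

The replacement of $v$ by $v+1$ is treated in the same way, with $\phi=\phi^-_{0,\beta-1}$ and the two families interchanged. Any two bases can be brought to a common one by such steps. Finally, translating both $\bM$ and its base by $j$ preserves $\beta$, $I$ and $J$, and adds $4j$ to $V_{u,v}$.
\end{proof}

\begin{prop}\label{prop:flip}
Let $\bM'$ be obtained from $\bM$ by adding ($\ep=1$) or removing ($\ep=-1$) one element $\mu$ in one of the two diagrams. Then
\[
w=D_z\log\frac{\tau_{\bM'}(z^2)}{\tau_{\bM}(z^2)},
\]
computed in a common base, is an odd rational function. It satisfies $w=-\ep z+O(1/z)$ and
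\[
w'+w^2=U_{\bM}-4\mu,\qquad -w'+w^2=U_{\bM'}-4\mu.
\]
\end{prop}

\begin{proof}
The integer $|I|-|J|$ changes by $\ep$, so the form of $w$ follows from \eqref{eq:Omega}. The last two equations are preserved when we exchange $\bM$ and $\bM'$ and replace $w$ by $-w$. We may therefore assume that the Wronskian \eqref{eq:tauW} for $\bM'$ has one more entry than that for $\bM$. The extra entry has eigenvalue $4\mu$.

By Crum's theorem \cite{Crum}, the ratio of the two Wronskians is an eigenfunction of $-D_z^2+U_{\bM}$ with eigenvalue $4\mu$. (The inductive proof of that theorem needs only the linear independence of the entries, so repeated eigenvalues are allowed.) This is the first equation. The second follows from $U_{\bM'}=U_{\bM}-2w'$.
\end{proof}

Now fix the parameters $\alpha_i$ and a sign sequence $\ep$, and let $\mu_i$ be as in \eqref{eq:hat}. Each $\mu\in\C$ equals $\mu_j$ for only finitely many $j\in\Z$, so we can define
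\begin{equation}\label{eq:m}
m_i(\mu)=\sum_{j<i,\ \mu_j=\mu}\ep_j,\qquad m_\infty(\mu)=\sum_{j\in\Z,\ \mu_j=\mu}\ep_j.
\end{equation}

\begin{definition}\label{def:adm}
The sign sequence $\ep$ is \emph{admissible} for the parameters $\alpha_i$ if there are progressions $\Lambda^\pm$ such that the sum of indicator functions $d=\mathbf 1_{\Lambda^+}+\mathbf 1_{\Lambda^-}$ satisfies
\[
m_\infty=d,\qquad 0\leq m_i\leq d\quad\text{for all }i\in\Z.
\]
\end{definition}

To an admissible sequence we attach the sets
\begin{equation}\label{eq:Mi}
M_i^+=\{\mu\in\Lambda^+:\ m_i(\mu)\geq1\},\qquad M_i^-=\{\mu\in\Lambda^-:\ m_i(\mu)=d(\mu)\}.
\end{equation}
For fixed $i$, we have $m_i(\mu)=d(\mu)$ when $\operatorname{Re}\mu$ is very negative, and $m_i(\mu)=0$ when it is large. So $\bM_i=(M_i^+,M_i^-)$ is a Maya pair. The pair $\bM_{i+1}$ is obtained from $\bM_i$ by adding or removing $\mu_i$ in one diagram, according to the sign $\ep_i$. Also $\bM_{i+2p}=\bM_i+k$.

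\begin{prop}\label{prop:construct}
If $\ep$ is admissible, then the functions
\begin{equation}\label{eq:solution}
w_i(z)=D_z\log\frac{\tau_{\bM_{i+1}}(t)}{\tau_{\bM_i}(t)},\qquad t=-\frac{z^2}{2k},
\end{equation}
form a rational normalized $p$-cyclic chain with parameters $\alpha_i$ and sign sequence $\ep$.
\end{prop}

\begin{proof}
Let $\hw_i$ be given by \eqref{eq:solution} with $t=z^2$ instead. By Proposition~\ref{prop:flip}, these functions are odd and satisfy \eqref{eq:Riccati} with $U_i=U_{\bM_i}$ and $\lambda_i=4\mu_i$. Hence they satisfy the chain equations with $a_i=-2k\alpha_i$. By Proposition~\ref{prop:base} we have $U_{i+2p}=U_i+4k$. Since an odd function is determined by its derivative,
\[
\hw_{i+2p}=\hw_i,\qquad \hw_0+\dots+\hw_{2p-1}=-2kz.
\]
Thus $(\hw_i)$ and $(\hw_{i+p})$ are $2p$-cyclic chains with the same parameters and the same leading terms. They coincide by Proposition~\ref{prop:unique}, applied with period $2p$ after normalization. So $(\hw_i)$ is a $p$-cyclic chain with shift $2k$, and undoing the scaling that led to \eqref{eq:hat} gives \eqref{eq:solution}.
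\end{proof}

\section{Stokes multipliers and admissibility}\label{sec:Stokes}

We now prove that only admissible sign sequences occur. Let $U$ be an even function, holomorphic for $|z|>R$, with $U=z^2+2c+O(z^{-2})$. On the universal cover of $|z|>R$, consider the equation
\begin{equation}\label{eq:Schr}
-\psi''+U\psi=4\mu\psi,\qquad\text{and put }\ \nu=2\mu-c.
\end{equation}
In the variable $z^2$, infinity is an irregular singular point of rank one with distinct exponentials. The classical theory \cite[Chapter~7, \S\S1--2]{Olver} provides, for each $j\in\Z$, a unique solution with
\begin{equation}\label{eq:psi}
\psi_j=\exp\big(-\tfrac12(-1)^jz^2\big)\,z^{(-1)^j\nu-1/2}\big(1+O(z^{-2})\big)
\end{equation}
in closed subsectors of $|\arg z-j\pi/2|<3\pi/4$. The expansion may be differentiated. Every solution that decays along the ray $\arg z=j\pi/2$ is a multiple of $\psi_j$. On this ray, the ratio of $\psi_j$ to its leading term solves a Volterra equation from infinity. The kernel is entire in $\mu$ and is $O(|s|^{-3})$ in the variable of integration $s$, locally uniformly in $\mu$. Hence $\psi_j$ is an entire function of $\mu$.

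From \eqref{eq:psi} we get $\Wr[\psi_0,\psi_{\pm1}]=\Wr[\psi_2,\psi_1]=2$. Therefore
\begin{equation}\label{eq:Stokes}
\psi_{-1}=\psi_1+\sigma(\mu)\psi_0,\qquad \psi_2=\psi_0+\widetilde\sigma(\mu)\psi_1,
\end{equation}
where the \emph{Stokes multipliers} $\sigma$ and $\widetilde\sigma$ are entire. Since $U$ is even, the half-turn $(\cR\psi)(z)=\psi(e^{\ii\pi}z)$ acts on the solutions of \eqref{eq:Schr}. We put $T(\mu)=\frac\ii2\operatorname{tr}\cR$.

\begin{lem}\label{lem:T}
The function $T$ is entire, $|T(\mu)|\leq C\exp(C|\mu|^{1/2})$ for some $C$, and
\begin{equation}\label{eq:product}
\sigma\widetilde\sigma=2e^{\ii\pi\nu}(\cos\pi\nu-T).
\end{equation}
\end{lem}

\begin{proof}
Write \eqref{eq:Schr} as a first order system for $\big(\psi,(1+|\mu|)^{-1/2}\psi'\big)$. On a fixed semicircle in $|z|>R$ its matrix is $O\big((1+|\mu|)^{1/2}\big)$, so Gronwall's inequality gives the bound on the trace.

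By \eqref{eq:psi}, we have $\cR\psi_2=-\ii e^{\ii\pi\nu}\psi_0$ and $\cR\psi_1=-\ii e^{-\ii\pi\nu}\psi_{-1}$. Together with \eqref{eq:Stokes} this gives
\[
\cR\psi_1=-\ii e^{-\ii\pi\nu}(\psi_1+\sigma\psi_0),\qquad \cR\psi_0=-\ii e^{\ii\pi\nu}\psi_0-\widetilde\sigma\,\cR\psi_1.
\]
Thus $\operatorname{tr}\cR=-2\ii\cos\pi\nu+\ii e^{-\ii\pi\nu}\sigma\widetilde\sigma$. This proves \eqref{eq:product} and shows that $T$ is entire.
\end{proof}

Suppose now that we have a normalized chain whose members are odd and meromorphic at infinity, and rescale it as in \eqref{eq:hat}. Its potentials have the form $U_i=z^2+2c_i+O(z^{-2})$, with $c_{i+1}=c_i+\ep_i$. Denote the objects attached to $U_i$ by $\nu_i$, $\psi_j^{(i)}$, $\sigma_i$ and $T_i$. In particular $\nu_{i+1}=\nu_i-\ep_i$.

\begin{lem}\label{lem:Darboux}
For every $i\in\Z$ we have $T_{i+1}=-T_i$ and $\sigma_{i+1}=(\mu-\mu_i)^{\ep_i}\sigma_i$.
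\end{lem}

\begin{proof}
Since $\hw_i$ is odd, the operator $A=D_z-\hw_i$ anticommutes with $\cR$. It is an isomorphism of the solution spaces for $\mu\neq\mu_i$, and so $T_{i+1}=-T_i$.

The first equation in \eqref{eq:Riccati} and the expansion \eqref{eq:psi} give
\begin{align*}
\hw_i&=-\ep_iz+\big(\ep_i\nu_i(\mu_i)-\tfrac12\big)z^{-1}+O(z^{-3}),\\
D_z\log\psi_j^{(i)}&=-(-1)^jz+\big((-1)^j\nu_i(\mu)-\tfrac12\big)z^{-1}+O(z^{-3}).
\end{align*}
The solution $A\psi_j^{(i)}$ decays along $\arg z=j\pi/2$. Comparing leading terms, we find
\[
A\psi_j^{(i)}=\begin{cases}2\ep_i(\mu-\mu_i)\,\psi_j^{(i+1)},&\text{if }(-1)^j=\ep_i,\\[2pt]
2\ep_i\,\psi_j^{(i+1)},&\text{if }(-1)^j=-\ep_i.\end{cases}
\]
It remains to apply $A$ to the first relation in \eqref{eq:Stokes}.
\end{proof}

\begin{prop}\label{prop:adm}
If the members of a normalized chain are odd and meromorphic at infinity, then its sign sequence is admissible.
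\end{prop}

\begin{proof}
As $U_{i+p}=U_i+2k$, we have
\begin{equation}\label{eq:period}
T_{i+p}(\mu+k/2)=T_i(\mu),\qquad \nu_{i+p}(\mu+k/2)=\nu_i(\mu).
\end{equation}
By Lemma~\ref{lem:Darboux}, $T_0$ is periodic with period $k$. So $T_0-T_0(0)$ vanishes on $k\Z$, and it has order at most $\frac12$ by Lemma~\ref{lem:T}. By Jensen's formula it vanishes identically. Write $T_0=\cos\pi\theta$ with $\theta\in\C$.

Let $F_i=\cos\pi\nu_i-T_i$. Then $F_{i+1}=-F_i$, and
\[
F_0(\mu)=-2\sin\pi\Big(\mu-\frac{c_0+\theta}2\Big)\,\sin\pi\Big(\mu-\frac{c_0-\theta}2\Big).
\]
Thus the order of vanishing of every $F_i$ is given by the same function $d=\mathbf 1_{\Lambda^+}+\mathbf 1_{\Lambda^-}$, where $\Lambda^\pm=\frac12(c_0\pm\theta)+\Z$. By \eqref{eq:period}, $d$ has period $k/2$. Its sum over $\C/k\Z$ is $2k$, so its sum over $\C/\frac k2\Z$ is $k$.

Let $o_i(\mu)$ be the order of vanishing of $\sigma_i$ at $\mu$. Both Stokes multipliers are entire, so \eqref{eq:product} gives
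\begin{equation}\label{eq:order}
0\leq o_i(\mu)\leq d(\mu).
\end{equation}
By Lemma~\ref{lem:Darboux}, $o_i(\mu)=o(\mu)+m_i(\mu)$, where $o(\mu)\geq0$ is the value of $o_i(\mu)$ for all sufficiently negative $i$. Letting $i\to\infty$, we obtain
\[
m_\infty(\mu)\leq o(\mu)+m_\infty(\mu)\leq d(\mu).
\]
The function $m_\infty$ also has period $k/2$, and by \eqref{eq:m} its sum over $\C/\frac k2\Z$ is $\ep_0+\dots+\ep_{p-1}=k$. Hence both inequalities are equalities for every $\mu$. This means that $m_\infty=d$ and $o_i=m_i$, and \eqref{eq:order} is the remaining condition of Definition~\ref{def:adm}.
\end{proof}

\section{Classification of rational solutions}\label{sec:class}

We can now state the main result. By Proposition~\ref{prop:equiv} and \eqref{eq:scale}, it applies equally to cyclic dressing chains with any non-zero shift.

\begin{thm}\label{thm:main}
Let $p\geq3$. For a solution $(f_0,\dots,f_{p-1})$ of the $A_{p-1}$-\p\ system, the following are equivalent.
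\begin{enumerate}[(a)]
\item The solution is rational.
\item The solution is algebraic.
\item Some analytic continuation of the solution is holomorphic in a sector of opening greater than $3\pi/2$.
\item There is an admissible sign sequence $\ep$ such that
\begin{equation}\label{eq:f}
f_i(z)=D_z\log\frac{\tau_{\bM_{i+2}}(t)}{\tau_{\bM_i}(t)},\qquad t=-\frac{z^2}{2k},
\end{equation}
where the Maya pairs are given by \eqref{eq:Mi}, and the Laguerre Wronskians \eqref{eq:tau} are computed in a common base.
\end{enumerate}
For fixed parameters, \eqref{eq:f} is a bijection from admissible sign sequences to rational solutions.
\end{thm}

\begin{proof}
It is clear that (a) implies (b). An algebraic function has finitely many singular points, so (b) implies (c).

Assume (c). By Proposition~\ref{prop:equiv}, the corresponding normalized chain is holomorphic in the same sector. Its sign sequence $\ep$ is admissible by Propositions~\ref{prop:extend} and~\ref{prop:adm}. Proposition~\ref{prop:construct} provides a rational chain with the same parameters and the same signs, and the two chains coincide by Proposition~\ref{prop:unique}. This proves (d).

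Finally, Proposition~\ref{prop:construct} shows that every admissible sequence gives a rational solution, from which the sequence is recovered by \eqref{eq:signs}. This proves that (d) implies (a), as well as the last assertion.
\end{proof}

\begin{prop}\label{prop:sharp}
For every $p\geq3$ and suitable parameters, the $A_{p-1}$-\p\ system has a non-rational solution that is holomorphic in a sector of opening exactly $3\pi/2$.
\end{prop}

\begin{proof}
Let $\psi(z)=D_{1/2}(\sqrt2z)$, where $D_{1/2}$ is the parabolic cylinder function, so that $\psi''=(z^2-2)\psi$. The functions
\[
w_0=\psi'/\psi,\qquad w_1=-w_0,\qquad w_2=\dots=w_{p-1}=-z
\]
form a chain with shift $2(p-2)$. Its parameters are $a_0=0$, $a_1=1$, $a_{p-1}=-3$, and $a_i=-2$ for $2\leq i\leq p-2$. By \cite[\S12.9]{DLMF}, there are non-zero constants $C$ and $C_\pm$ such that
\[
\psi=Cz^{1/2}e^{-z^2/2}\big(1+O(z^{-2})\big)\qquad\text{for }|\arg z|\leq\pi/2,
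\]
while for $\pi/2\leq\pm\arg z\leq\pi$ the term $C_\pm z^{-3/2}e^{z^2/2}(1+O(z^{-2}))$ must be added. The first term dominates for $|\arg z|\leq3\pi/4$, so $\psi$ has no large zeros there. The second term dominates on the negative axis. Thus $w_0/z$ tends to $-1$ as $z\to+\infty$ and to $1$ as $z\to-\infty$, and $w_0$ is not rational. Now normalize the chain and apply Proposition~\ref{prop:equiv}.
\end{proof}

It remains to list the admissible sequences. The \emph{multiplicity} of a point $\zeta\in\C\setminus\{0\}$ is the number of $j\in\{0,\dots,p-1\}$ with $\zeta_j=\zeta$. If $\zeta=\exp(2\pi\ii x)$, then each such $j$ is congruent modulo $p$ to exactly one integer $j'$ with $x_{j'}=x$.

\begin{definition}
The \emph{word} of $\zeta=\exp(2\pi\ii x)$ is the list of the signs $\ep_j$ with $x_j=x$, $j\in\Z$, in increasing order of $j$.
\end{definition}

The word does not depend on the choice of $x$, and its length is the multiplicity of $\zeta$. Giving a periodic sequence of signs is the same as giving all the words.

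\begin{thm}\label{thm:count}
The $A_{p-1}$-\p\ system has a rational solution if and only if the set $Z=\{\zeta_0,\dots,\zeta_{p-1}\}$ defined by \eqref{eq:x} satisfies one of the following conditions.
\begin{enumerate}[\rm(I)]
\item $p$ is odd, $Z$ is a regular polygon, and every point of $Z$ has odd multiplicity.
\item $p$ is even, $Z$ is the union of two disjoint regular $\kappa$-gons for some $\kappa\geq1$, and every point of $Z$ has odd multiplicity.
\item $p$ is even, $Z$ is a regular $\kappa$-gon for some $\kappa\geq1$, and every point of $Z$ has even multiplicity.
\end{enumerate}
In cases {\rm(I)} and {\rm(II)} the rational solution is unique. In case {\rm(III)} there are exactly $2^{p/2-\kappa}$ rational solutions. In particular, for even $p$ there are never more than $2^{p/2-1}$, and this number is attained precisely when all the $\alpha_i$ are integers.
\end{thm}

\begin{proof}
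Admissibility says that the word of $\exp(2\pi\ii x)$ is a walk from $0$ to $d$ that stays in $[0,d]$, where $d=d(kx/2)\in\{0,1,2\}$. These walks are as follows.
\begin{itemize}
\item For $d=0$ the walk is empty.
\item For $d=1$ the length is odd, and the only walk is $+-+\cdots-+$.
\item For $d=2$ the length is $2\ell$ with $\ell\geq1$. The walk consists of $+$, then $\ell-1$ pairs each equal to $+-$ or $-+$, and then $+$. There are $2^{\ell-1}$ such walks.
\end{itemize}
So $d$ must equal $0$, $1$ or $2$ according as the multiplicity is zero, odd, or even and positive, and $k$ must be the sum of these values over $Z$. Both are therefore determined by the parameters, and $k\equiv p\pmod 2$. An admissible sequence exists if and only if this $1$-periodic function of $x$ is the sum of the indicator functions of two cosets of $\frac2k\Z$. When it is, the words can be chosen independently.

If $k=2\kappa$ is even, the two cosets correspond to regular $\kappa$-gons. They are disjoint or equal, which gives (II) or (III). If $k$ is odd, the translation $x\mapsto x+1$ moves each coset and must therefore exchange them. Their union is then a coset of $\frac1k\Z$, which gives (I). Conversely, in each of the three cases the function has the required form.

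In cases (I) and (II) every word is forced. In case (III), if the multiplicities are $2\ell_1,\dots,2\ell_\kappa$, the number of choices is $\prod_j2^{\ell_j-1}=2^{p/2-\kappa}$. The result follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In case (I), the dilated sets $2(M_i^+\cup M_i^-)$ are, after a common translation, ordinary Maya diagrams in $\Z$. They form a $p$-cycle with shift $k$, possibly with repeated flips. The Hermite solution that \cite{CGGM} attaches to this cycle has the same parameters and signs as \eqref{eq:f}, so the two agree by Proposition~\ref{prop:unique}. This recovers the completeness theorem of \cite{GGM21}.
\end{remark}

We turn to the B\"acklund transformations \cite{Adler,NY98}. The transformation $\boldsymbol\pi$ shifts all indices by one. If $\alpha_i\neq0$, then $f_i\not\equiv0$, and $\mathbf s_i$ acts by
\[
w_i\mapsto w_i+\frac{\alpha_i}{f_i},\qquad w_{i+1}\mapsto w_{i+1}-\frac{\alpha_i}{f_i},\qquad x_i\leftrightarrow x_{i+1},
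\]
extended periodically in the index. If $\alpha_i=0$, then $\mathbf s_i$ is the identity. Here the sequence $(x_j)$ is considered up to an additive constant.

\begin{thm}\label{thm:orbits}
Every rational solution can be taken by B\"acklund transformations to a linear solution of the form
\begin{equation}\label{eq:seed}
f_i=\frac{\ep_i+\ep_{i+1}}{2k}\,z.
\end{equation}
Two rational solutions lie in the same orbit if and only if their words agree after the points $\zeta_j$ of one of them are multiplied by a common factor.
\end{thm}

\begin{proof}
Let $\alpha_i\neq0$. Since $\alpha_i/f_i=f_i'/f_i+w_{i+1}-w_i$ and $f_i'/f_i=O(1/z)$, the transformation $\mathbf s_i$ exchanges $\ep_i$ and $\ep_{i+1}$. It thus exchanges two adjacent pairs $(x_j,\ep_j)$ with different values of $x_j$, and this preserves all words. The same is true of $\boldsymbol\pi$.

Order $\C$ lexicographically by real and imaginary parts. The number of pairs $i<j$ with $x_i\succ x_j$, counted up to simultaneous translation by $p$, is finite. Applying $\mathbf s_i$ when $x_i\succ x_{i+1}$ lowers it by one. We can therefore make $(x_j)$ non-decreasing. The resulting sequence of pairs $(x_j,\ep_j)$ is determined by the words up to a shift of the index. By Theorem~\ref{thm:main}, this proves the second assertion.

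For the first, a direct substitution shows that
\[
w_i=\frac{\ep_iz}{2k}+\frac{(-1)^i\gamma}{z},\qquad\text{with $\gamma=0$ if $p$ is odd,}
\]
is a normalized chain with parameters
\begin{equation}\label{eq:seedalpha}
\alpha_i=\frac{\ep_i+\ep_{i+1}}{2k}\big(1-2(-1)^i\gamma\big).
\end{equation}
By Proposition~\ref{prop:unique}, it suffices to verify \eqref{eq:seedalpha} for some $\gamma$ when $(x_j)$ is non-decreasing. Equal values of $x_j$ then form consecutive blocks, and each block begins and ends with a plus sign.

In cases (I) and (II) the signs alternate inside a block, so both sides of \eqref{eq:seedalpha} vanish there. The blocks have odd length, so their last indices alternate in parity. The gaps between blocks alternate between two values with sum $2/k$, because the two cosets of $\frac2k\Z$ interlace. Both values are $1/k$ in case (I). This gives \eqref{eq:seedalpha} for a suitable $\gamma$.

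In case (III), let a block begin at $i=0$ and take $\gamma=\frac12$. For even $i$, both sides of \eqref{eq:seedalpha} vanish. For odd $i$, either $i$ and $i+1$ lie in the same block and $\ep_i+\ep_{i+1}=0$, or $i$ ends a block and both sides equal $2/k$.
\end{proof}

\section{Rational solutions of $A_5$-\p}\label{sec:A5}

For $p=6$, the multiplicities allowed by Theorem~\ref{thm:count} are listed below. A bar separates the two polygons in case (II).
\[
\begin{array}{c|c|c|c}
\kappa&\text{case (II), one solution}&\text{case (III)}&\text{solutions in case (III)}\\\hline
1&(5\,|\,1),\ \ (3\,|\,3)&(6)&4\\
2&(3,1\,|\,1,1)&(4,2)&2\\
3&(1,1,1\,|\,1,1,1)&(2,2,2)&1
\end{array}
\]
This agrees with Matsuda's list \cite{Matsuda}. The four entries of case (II) are his families (a-1), (a-2), (b) and (c). The entry $(6)$ is his case (a-3), and the entries $(4,2)$ and $(2,2,2)$ are special members of (b) and (c).

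\begin{example}
Let $(\alpha_0,\dots,\alpha_5)=(0,1,0,0,0,0)$, so that $x_2=\dots=x_7=1$. There are four admissible words $(\ep_2,\dots,\ep_7)$. By \eqref{eq:seed} they give the following solutions $(f_0,\dots,f_5)$:
\begin{align*}
{+}{-}{+}{-}{+}{+}&:\quad\tfrac z2(1,1,0,0,0,0),&{+}{+}{-}{+}{-}{+}&:\quad\tfrac z2(0,1,1,0,0,0),\\
{+}{-}{+}{+}{-}{+}&:\quad\tfrac z2(0,1,0,0,1,0),&{+}{+}{-}{-}{+}{+}&:\quad\tfrac z2(1,1,1,0,-1,0).
\end{align*}
They lie in four different orbits by Theorem~\ref{thm:orbits}.
\end{example}

\begin{example}
Let $(\alpha_0,\dots,\alpha_5)=(0,1,0,1,0,-1)$, so that $(x_0,\dots,x_5)=(0,0,1,1,2,2)$. The value $2$ is taken at $j=4,5,8,9,12,13$, and we choose the word ${+}{+}{-}{-}{+}{+}$. Then $k=2$, $\mu_i=x_i$ and $\Lambda^\pm=\Z$. For $0\leq i\leq6$ we can use the base $(u,v)=(0,2)$, for which $\beta=-3$. Up to constant factors, the polynomials in \eqref{eq:Omega} are as follows.
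\[
\begin{array}{c|c|c|c|c}
i&(m_i(0),m_i(1),m_i(2))&I&J&\Omega_{\bM_i}(t)\\\hline
0&(0,2,0)&\{1\}&\{0,2\}&t^2+1\\
1&(1,2,0)&\{0,1\}&\{0,2\}&t+1\\
2&(2,2,0)&\{0,1\}&\{0\}&1\\
3&(2,1,0)&\{0,1\}&\{0,1\}&1\\
4&(2,0,0)&\{0\}&\{0,1\}&1\\
5&(2,0,1)&\{0,2\}&\{0,1\}&t-1\\
6&(2,0,2)&\{0,2\}&\{1\}&t^2+1
\end{array}
\]
With $t=-z^2/4$, formula \eqref{eq:solution} and $f_i=w_i+w_{i+1}$ give
\begin{align*}
f_0&=\frac z2-\frac{4z^3}{z^4+16},&f_1&=-\frac{2z}{z^2-4},&f_2&=-\frac z2,\\
f_3&=\frac{2z}{z^2+4},&f_4&=\frac z2+\frac{4z^3}{z^4+16},&f_5&=\frac z2+\frac{16z}{z^4-16}.
\end{align*}
The other three words give the remaining rational solutions with these parameters.
\end{example}

\end{document}
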